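\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E_\tau}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The grazing limit, one angle at a time]{Decay transition in the grazing limit of the Boltzmann equation, one angle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, He, Yang and Zhou showed how the sub-exponential relaxation of the non-cutoff Boltzmann equation with $-2\le\gamma<-2s$ turns into the exponential relaxation of the Landau equation in the grazing limit. We give a short proof of this theorem, and of the accompanying results on (i) the spectral gap, (ii) global well-posedness, (iii) propagation of regularity and (iv) convergence at the rate $O(\epsilon)$. The collision operator is estimated at each fixed deviation angle by a single $K$-functional, so uniformity in the grazing parameter comes from integrating in the angle. Coercivity is deduced from the spectrum for Maxwell molecules by averaging over the temperature. No Littlewood--Paley theory or pseudo-differential calculus is used.
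\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When $-2\le\gamma<-2s$, the linearized Landau operator has a spectral gap and the linearized non-cutoff Boltzmann operator has none, although the first is the grazing limit of the second. The main theorem of Duan, He, Yang and Zhou \cite{DHYZ} reconciles these facts. Solutions decay exponentially up to an explicit time $T_\epsilon$, which tends to infinity in the limit, and sub-exponentially afterwards. Our purpose is to give a short proof of this theorem, including the operator estimates and the existence theory on which it rests.

\subsection{The two equations near equilibrium}
For $v,v_*\in\R^3$ and $\sigma\in\mathbb S^2$, put
\[
u=v-v_*,\qquad v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\theta=\frac u{|u|}\cdot\sigma .
\]
The Boltzmann operator with kernel $B=|u|^\gamma b(\cos\theta)$ is $Q^B(G,H)=\int B\,(G_*'H'-G_*H)\,d\sigma dv_*$. For $0<\epsilon\le2^{-1/2}$, let $Q^\epsilon$ be the operator with angular function
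\[
b^\epsilon(\cos\theta)=(1-s)\epsilon^{2s-2}\sin^{-2-2s}(\theta/2)\,\mathrm 1_{\sin(\theta/2)\le\epsilon}.
\]
The value $\epsilon=0$ stands for the Landau operator
\[
Q^0(G,H)=\pi\,\nabla\cdot\int|u|^\gamma\big(|u|^2I-u\otimes u\big)\big(G_*\nabla H-H(\nabla G)_*\big)\,dv_* .
\]
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M=\mu^{1/2}$. For $F=\mu+Mf$, the equation $\partial_tF+v\cdot\nabla_xF=Q^\epsilon(F,F)$ on $\mathbb T^3\times\R^3$ becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+\cL^\epsilon f=\Gamma^\epsilon(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma^\epsilon(g,h)=M^{-1}Q^\epsilon(Mg,Mh)$ and $\cL^\epsilon f=-\Gamma^\epsilon(M,f)-\Gamma^\epsilon(f,M)$. We define $\cL^B$ in the same way. Let $\PP$ be the orthogonal projection onto $\ker=\operatorname{span}\{M,v_1M,v_2M,v_3M,|v|^2M\}$. As in \cite{DHYZ}, the datum $f_0$ is real and normalized by $\int_{\mathbb T^3}\PP f_0\,dx=0$.

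\smallskip\noindent$\bullet$ {\bf Earlier work on the limit.} Convergence of the operators was studied in \cite{Des}, of weak solutions in \cite{Vil,AV}, and of smooth homogeneous solutions in \cite{He14}. The proof in \cite{DHYZ} uses dyadic decompositions in velocity and frequency, symbolic calculus, bounds from \cite{AMUXY,He14,He18}, and the energy method of \cite{DLSS}. Yang and Zhou \cite{YZ} treat the different limit $s\to1$, for a wider range of $\gamma$, also by dyadic methods. Entropy inequalities that are uniform in the grazing limit appear in \cite{WL}.

\smallskip\noindent$\bullet$ {\bf Earlier work on the linearized operator.} The spectrum for $\gamma=0$ was computed in \cite{WU}; see also \cite{Bob}. Other potentials were reduced to this case in \cite{BM,Mou,DHYZ} by geometric or localization arguments. Sharp dissipation norms were found in \cite{AMUXY,GS}. Their expression through the harmonic oscillator and the spherical Laplacian, which is our starting point, is due to \cite{LMPX}.

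\subsection{Function spaces}
Let $W_l=\jp v^l$, $|f|_2=|f|_{L^2(\R^3)}$, $|f|_{L^2_l}=|W_lf|_2$ and $|f|_{H^n_l}=\sum_{|\beta|\le n}|W_l\partial_\beta f|_2$, where $\partial_\beta=\partial_v^\beta$. The dissipation norm is
\begin{equation}\label{theirnorm}
|f|_{\epsilon,l}^2=\sum_{A}|W^\epsilon(A)W_lf|_2^2,\qquad A\in\big\{|v|,\ \sqrt{-\Delta},\ \sqrt{-\Delta_{\mathbb S^2}}\big\},
\end{equation}
with $W^\epsilon(r)=\min\{\jp r,\epsilon^{s-1}\jp r^s\}$ and $W^0(r)=\jp r$. The smoothed symbol used in \cite{DHYZ} is uniformly comparable to this one. With $\hat f(k)$ the Fourier coefficients in $x$, and $\varkappa=\gamma+2s$, set
\begin{gather*}
\|f\|_{L^1_{k,m}Z}=\sum_{k\in\mathbb Z^3}\jp k^m\|\hat f(k)\|_Z,\qquad
\|f_0\|_{m,n,l}=\sum_{j=0}^n\|f_0\|_{L^1_{k,m+j}H^{n-j}_{l-j\varkappa}},\\
\|f\|_{\cY^\epsilon_T}=\sum_{k\in\mathbb Z^3}\Big(\sup_{t\le T}|\hat f(t,k)|_2+\Big(\int_0^T|\hat f(t,k)|^2_{\epsilon,\gamma/2}\,dt\Big)^{1/2}\Big).
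\end{gather*}
We omit the index $m=0$. A \emph{solution} of \eqref{eq} is a distributional solution that lies in $\cY_T^\epsilon$ for every finite $T$.

\subsection{Main results}
The next three theorems contain Theorems 1.1, 1.2 and 1.3 of \cite{DHYZ}.

\begin{thm}\label{T1}
Let $-3<\gamma\le0$, let $b\ge0$ be supported in $\theta\le\pi/2$, and put $\lambda_e=\int_0^{\pi/2}b(\cos\theta)(1-\cos\theta)\sin\theta\,d\theta$. There is $C_\gamma>0$, depending only on $\gamma$, such that $\langle\cL^Bf,f\rangle\ge C_\gamma\lambda_e|f|^2_{L^2_{\gamma/2}}$ whenever $\PP f=0$.
\end{thm}

From now on we assume
\begin{equation}\label{range}
-3<\gamma\le0,\qquad0<s<1,\qquad\gamma+2s>-\tfrac32,\qquad0\le\epsilon\le2^{-1/2}.
\end{equation}
No constant depends on $\epsilon$ or $T$.

\begin{thm}\label{T2}
There is $\delta_0>0$ such that the following hold when $\|f_0\|_{L^1_kL^2}\le\delta_0$.
\begin{enumerate}
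\item {\bf(Well-posedness)} Problem \eqref{eq} has a unique solution $f^\epsilon$, and $\|f^\epsilon\|_{\cY^\epsilon_T}\lesssim\|f_0\|_{L^1_kL^2}$. If $\mu+Mf_0\ge0$, then $\mu+Mf^\epsilon\ge0$.
\item {\bf(Regularity and moments)} For $n\in\mathbb N$ and $m,l\ge0$ there are $\delta_{m,n,l}>0$ and a polynomial $\Pi_n$ with $\Pi_n(0)=0$ such that, if $\|f_0\|_{L^1_kL^2}\le\delta_{m,n,l}$,
\[
\sum_{j=0}^n\ \sum_{|\beta|\le n-j}\big\|\jp{\nabla_x}^{m+j}W_{l-j\varkappa}\partial_\beta f^\epsilon\big\|_{\cY_T^\epsilon}\lesssim\Pi_n(\|f_0\|_{m,n,l}).
\]
\item {\bf(Asymptotic formula)} If $\|f_0\|_{L^1_kL^2}\le\delta_{0,3,9}$ and $N_0=\Pi_3(\|f_0\|_{0,3,9})<\infty$, then
\[
\|f^\epsilon-f^0\|_{\cY_T^0}\lesssim\epsilon N_0(1+N_0).
\]
\end{enumerate}
\end{thm}

The main theorem is the following.

\begin{thm}[Decay transition]\label{T3}
Assume in addition that $-2\le\gamma<-2s$ and $\epsilon>0$. Put
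\[
T_\epsilon=\epsilon^{-2(1-s)/|\gamma+2s|},\qquad\kappa=(1+|\gamma+2s|)^{-1}.
\]
There is $\lambda_*=\lambda_*(\gamma,s)>0$ with the following property. For $0<\lambda\le\lambda_*$ and $q>\lambda$ there is $\delta_1>0$ such that, if $\|e^{q\jp v}f_0\|_{L^1_kL^2}\le\delta_1$, then for all $t\ge0$
\[
\|f^\epsilon(t)\|_{L^1_kL^2}\lesssim\Big(\mathrm 1_{t\le T_\epsilon}e^{-\lambda t}+\mathrm 1_{t>T_\epsilon}e^{-\lambda\epsilon^{-2(1-s)\kappa}t^\kappa}\Big)\|e^{q\jp v}f_0\|_{L^1_kL^2}.
\]
\end{thm}

\begin{rmk}
In \cite{DHYZ} it is assumed that $s>1/2$, $\gamma+2s>-1$, $\epsilon$ is small and $q>2\lambda$. The weaker restriction $\gamma+2s>-3/2$ is the one found in \cite{AMUXY} for a fixed kernel.
\end{rmk}

\begin{rmk}
Apart from textbook analysis, the only result we quote is the eigenvalue formula \eqref{WCU} for Maxwell molecules. Sections \ref{s:reg} and \ref{s:asy} are not needed for Theorem \ref{T3}.
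\end{rmk}

\subsection{Strategy of the proof}
Freeze $\tau=\sin(\theta/2)$, and let $K_\tau$ be Peetre's $K$-functional \cite{BL} between $L^2$ and the Landau dissipation space for $\gamma=0$. The square of the dissipation norm is the integral of $K_\tau(W_{\gamma/2}f)^2$ against $b^\epsilon d\sigma$.

\smallskip\noindent$\bullet$ {\bf Step 1: Lower bound.} The factor $|u|^\gamma$ dominates a mixture of the collision invariants $e^{-t(|v|^2+|v_*|^2)/2}$. Each of these turns the Dirichlet form into that of Maxwell molecules at another temperature. This gives coercivity and the spectral gap at once. We have not found this argument in the literature.

\smallskip\noindent$\bullet$ {\bf Step 2: Upper bound.} For fixed $v_*$, a collision is a rotation followed by a dilation, as in He's geometric decomposition \cite{He18}. At a fixed angle, a bound by $K_\tau$ only requires estimates at the two endpoint spaces. Small relative velocities are handled by the Cauchy--Schwarz inequality. This costs an extra term compared with \cite[Theorem 3.1]{DHYZ}, which turns out to be harmless.

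\smallskip\noindent$\bullet$ {\bf Step 3: Solutions.} One linear estimate for each Fourier mode, obtained with a compensating function in the manner of Kawashima \cite{Kaw}, gives a contraction in the Wiener algebra setting of \cite{DLSS}.

\smallskip\noindent$\bullet$ {\bf Step 4: Decay.} As in \cite{DHYZ}, we use the time--velocity splitting of \cite{Caf,SG}. Here it reduces to one pointwise inequality.

\subsection{Notations and organization}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ when also $b\lesssim a$. Constants may depend on $\gamma$, $s$ and the weights, but never on $\epsilon,\tau,k,T$. The pairing $\langle\cdot,\cdot\rangle$ is that of complex $L^2(\R^3)$. The class $\cT$ consists of the smooth functions whose derivatives are all $O(e^{-a|v|^2})$ for some $a>0$. Operator estimates are proved on $\cT$ and extended by density. We drop the index $\epsilon$ when no confusion can arise.

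Sections \ref{s:low} and \ref{s:up} contain the lower and upper bounds; there $\epsilon>0$ until Section \ref{s:landau}. Theorem \ref{T2} is proved in Section \ref{s:wp} and Theorem \ref{T3} in Section \ref{s:decay}. The Appendix recalls facts about Legendre polynomials and compares two norms.

\section{Coercivity and spectral gap}\label{s:low}

\subsection{Elementary results}
Let $\tau=\sin(\theta/2)\in(0,2^{-1/2}]$ and $c=\cos(\theta/2)$. We denote by $\E$ the average over the circle of those $\sigma$ with deviation angle $\theta$. For a function $Z(v,v_*)$ we write $[Z]=Z(v',v_*')-Z(v,v_*)$, and we put $\int_\tau(\cdot)=\iint\E(\cdot)\,dvdv_*$. This integral is invariant under the exchanges $(v,v_*)\leftrightarrow(v',v_*')$ and $(v,v')\leftrightarrow(v_*,v_*')$. Also
\begin{equation}\label{geo}
|v'-v|=\tau|u|,\qquad|v'-v_*|=|v_*'-v|=c|u|,\qquad\E(v'-v)=-\tau^2u .
\end{equation}
If $v_*=0$, then $\E f'=(\mathsf Af)(cv)$, where $\mathsf A$ averages over circles of angular radius $\theta/2$ on the spheres centered at $0$. By the Funk--Hecke formula, $\mathsf A$ multiplies spherical harmonics of degree $j$ by the Legendre value $P_j(c)$. In particular we have the change of variables of \cite{ADVW}:
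\begin{equation}\label{cov}
\int\E f'\,dv=\int\E f_*'\,dv_*=c^{-3}\int f .
\end{equation}
Finally, $\int b^\epsilon(\cdot)\,d\sigma=\int\E(\cdot)\,d\nu$, where
\[
d\nu=8\pi(1-s)\epsilon^{2s-2}\tau^{-1-2s}\mathrm 1_{\tau\le\epsilon}\,d\tau,\qquad\int\tau^2d\nu=4\pi .
\]

Define, for $0<\tau\le1$,
\[
|f|_X^2=|\nabla f|_2^2+\tfrac14|vf|_2^2+|v\times\nabla f|_2^2,\qquad
K_\tau(f)^2=\inf_{f=g+h}\big(|g|_2^2+\tau^2|h|_X^2\big).
\]
Note that $|f|_2\le|f|_X$. The following principle is immediate from the definition:
\begin{equation}\label{I}
\text{a seminorm that is }\lesssim|f|_2\text{ on }L^2\text{ and }\lesssim\tau|f|_X\text{ on }X\text{ is }\lesssim K_\tau(f).
\end{equation}

\begin{lem}\label{K}
\begin{enumerate}
\item[(a)] $K_\tau(f)\sim\sum_A|\min\{1,\tau\jp A\}f|_2$, with $A$ as in \eqref{theirnorm}. In particular $\tau|f|_2\lesssim K_\tau(f)$.
\item[(b)] $K_\tau(\chi f)\lesssim\|\chi\|_{W^{1,\infty}}K_\tau(f)$ and $K_\tau(f(z+\cdot))\lesssim\jp zK_\tau(f)$. Moreover $K_\tau(f(r\,\cdot))\sim K_\tau(f)$ for $\frac12\le r\le2$, and $K_\tau(f_\pm)\le K_\tau(f)$ for real $f$.
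\item[(c)] $|f(z+\cdot)-f|_2\lesssim K_\tau(f)$ for $|z|\le\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is proved in the Appendix. The linear maps in (b) obey the stated bounds on both $L^2$ and $X$. For the last claim in (b), use $|f_\pm-h_\pm|\le|f-h|$ and $|h_\pm|_X\le|h|_X$. Part (c) follows from \eqref{I}.
\end{proof}

Let $D=D_\epsilon$ be the Hilbert space with norm
\[
|f|_{D_\epsilon}^2=\int K_\tau(W_{\gamma/2}f)^2\,d\nu\quad(\epsilon>0),\qquad|f|_{D_0}^2=4\pi|W_{\gamma/2}f|_X^2,
\]
and let $D'$ be its dual. Since $K_\tau(f)/\tau$ increases to $|f|_X$ as $\tau\downarrow0$, we have $|f|_{D_\epsilon}\le|f|_{D_0}$ and $|f|_{D_\epsilon}\to|f|_{D_0}$ as $\epsilon\to0$. Since $\int\min\{1,\tau^2\jp r^2\}d\nu\sim W^\epsilon(r)^2$, Lemma \ref{K}(a) gives
\begin{equation}\label{D}
|f|_D\sim|f|_{\epsilon,\gamma/2}\ge|W^\epsilon(|v|)W_{\gamma/2}f|_2\ge|f|_{L^2_{\gamma/2+s}}.
\end{equation}
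By Lemma \ref{K}(b) and dominated convergence in $\tau$, cutoffs and mollifications of $f$ converge to $f$ in $D$, and $f\mapsto f_\pm$ is continuous on $D$. For $\epsilon=0$ these are standard facts about Sobolev spaces. Thus $C_c^\infty$ is dense in $D$ and in $D\cap L^2$.

\subsection{Maxwell molecules}
The usual symmetrization gives
\[
\langle\cL^Bf,f\rangle=2\pi\int b(\cos\theta)\,\mathcal E_\tau^\gamma(f)\sin\theta\,d\theta,\qquad
\mathcal E^\gamma_\tau(f):=\frac14\int_\tau|u|^\gamma\big|[fM_*+Mf_*]\big|^2 .
\]
We recall the following from \cite{WU}; see also \cite[Section 2]{LMPX}. The space $L^2$ has an orthonormal basis of joint eigenfunctions of $-\Delta+|v|^2/4$ and $-\Delta_{\mathbb S^2}$, with eigenvalues $n+\frac32$ and $j(j+1)$, where $n-j\in2\mathbb N$. The pairs $(n,j)=(0,0),(1,1),(2,0)$ span $\ker$. For $\gamma=0$ and integrable $b$, the operator $\cL^B$ is diagonal in this basis, with eigenvalues $\int b\,\lambda_{nj}\,d\sigma$, where
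\begin{equation}\label{WCU}
\lambda_{nj}=1+\mathrm 1_{n=0}-c^nP_j(c)-\tau^nP_j(\tau).
\end{equation}
Letting $b$ concentrate at one angle, we see that $\mathcal E_\tau^0$ is diagonal with eigenvalues $\lambda_{nj}$.

\begin{lem}\label{maxwell}
For $f\in L^2$, $\mathcal E^0_\tau(f)\gtrsim K_\tau(f-\PP f)^2$.
\end{lem}
\begin{proof}
The form $|\cdot|_X^2$ is diagonal in the same basis, with eigenvalues $\Lambda_{nj}=n+\frac32+j(j+1)$. Splitting the expansion at $\tau^2\Lambda_{nj}=1$, we see that it suffices to prove $\lambda_{nj}\gtrsim\min\{1,\tau^2\Lambda_{nj}\}$ outside $\ker$. We have $\lambda_{22}=3c^2\tau^2$. For $n\ge3$, put $p=1-c^nP_j(c)$. Then $p\ge1-c^n\ge\tau^2$, so $\lambda_{nj}\ge p-\tau^3\ge(1-2^{-1/2})p$. Finally,
\[
p\ge1-c^n\gtrsim\min\{1,n\tau^2\},\qquad p\ge\min\{1,1-P_j(c)\}\gtrsim\min\{1,j(j+1)\tau^2\}
\]
by \eqref{leg2}.
\end{proof}

\subsection{Soft potentials}
\begin{thm}\label{coer}
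If $f\in L^2$ and $\PP f=0$, then $\mathcal E^\gamma_\tau(f)\gtrsim K_\tau(W_{\gamma/2}f)^2$, with a constant depending only on $\gamma$.
\end{thm}
\begin{proof}
By Lemma \ref{maxwell} we may assume $\gamma<0$. Put $e_t=e^{-t|v|^2/4}$ and $Z=|v|^2+|v_*|^2$.

\emph{Step 1: One temperature.} Let $0<t\le\frac12$, $r=\sqrt{1+t}$ and $g(v)=(e_tf)(v/r)$. Since $e_tM=M(r\,\cdot)$ and $[Z]=0$, rescaling gives
\[
\frac14\int_\tau e^{-tZ/2}\big|[fM_*+Mf_*]\big|^2=r^{-6}\mathcal E_\tau^0(g).
\]
For $\phi\in\{1,v_i,|v|^2\}$ we have $\int f\,M\phi(rv)\,dv=0$, and therefore
\[
\langle g,\phi M\rangle=r^3\int(e_tf)\,(e_t-e_t^{-1})M\phi(rv)\,dv=O(t)\,|g|_2 .
\]
Hence $K_\tau(\PP g)\lesssim\tau|\PP g|_2\lesssim tK_\tau(g)$. By Lemmas \ref{maxwell} and \ref{K}(b), there is an absolute constant $t_0>0$ such that $\mathcal E^0_\tau(g)\gtrsim K_\tau(g)^2\sim K_\tau(e_tf)^2$ for $t\le t_0$.

\emph{Step 2: Averaging.} Let $dp=t^{-\gamma/2-1}\mathrm 1_{(0,t_0)}dt$. Then $\int e^{-tZ/2}dp\sim(1+Z)^{\gamma/2}\lesssim|u|^\gamma$. So Step 1 gives
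\[
\mathcal E_\tau^\gamma(f)\gtrsim\int K_\tau(e_tf)^2\,dp .
\]
Likewise $\omega:=\int e_t^2dp\sim\jp v^\gamma$. The radial functions $\chi_t=W_{\gamma/2}e_t/\omega$ satisfy
\[
W_{\gamma/2}f=\int\chi_t\,e_tf\,dp,\qquad\int\chi_t^2\,dp\lesssim1,\qquad|\nabla\chi_t|\lesssim|v|\chi_t .
\]
By the Cauchy--Schwarz inequality in $t$, the map $(g_t)\mapsto\int\chi_tg_t\,dp$ is therefore bounded from $L^2(dp;L^2)$ to $L^2$ and from $L^2(dp;X)$ to $X$. Applying it to the optimal decompositions of the $e_tf$, we get $K_\tau(W_{\gamma/2}f)^2\lesssim\int K_\tau(e_tf)^2dp$.
\end{proof}

Since $K_\tau\gtrsim\tau|\cdot|_2$ and $2\tau^2=1-\cos\theta$, integration in $\theta$ proves Theorem \ref{T1}. Integration against $\nu$ gives
\begin{equation}\label{gap}
\langle\cL^\epsilon f,f\rangle\gtrsim|f-\PP f|_D^2 .
\end{equation}

\section{Upper bounds}\label{s:up}
A \emph{weight} is a function $\jp v^le^{q\jp v}$ with $l,q\in\R$. A triple of weights $(w,w_1,w_2)$ is \emph{admissible} if
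\[
w(v')\le Ce^{C|v_*'|}\,w_1(v_*)\,w_2(v)\qquad\text{whenever }0\le\theta\le\pi/2 .
\]
By \eqref{geo}, $|u|\le\sqrt2(|v|+|v_*'|)$, so $|v_*|+|v'|\lesssim|v|+|v_*'|$. Conservation of energy gives $\jp{v'}\le\jp v+\jp{v_*}$ and $\jp v\le\jp{v'}\jp{v_*'}$. Hence the following triples are admissible:
\begin{equation}\label{triples}
(e^{q\jp v},e^{q\jp v},e^{q\jp v}),\ q\ge0;\qquad(W_l,W_{-p},W_{l+p}),\ p\ge0;\qquad(w,w_1,e^{r\jp v}).
\end{equation}
In the second triple $l\in\R$ is arbitrary. In the third, $w$ and $w_1$ are arbitrary and $r$ is large.

A \emph{profile} is a function $\rho\in\cT$ with $|\nabla^i\rho|\lesssim e^{-|v|^2/5}$ for $i\le2$. Put $\Gamma_\rho(g,h)=\int|u|^\gamma b^\epsilon\rho_*[g_*h]\,d\sigma dv_*$, so that $\Gamma=\Gamma_M$. By symmetry,
\begin{equation}\label{weak}
\int\Gamma_\rho(g,h)\varphi\,dv=\int\!d\nu\int_\tau|u|^\gamma g_*h\,[\rho_*\varphi]=-\frac12\int\!d\nu\int_\tau|u|^\gamma[g_*h]\,[\rho_*\varphi].
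\end{equation}

\begin{thm}\label{tri}
For every profile $\rho$ and every admissible triple,
\[
|w\Gamma_\rho(g,h)|_{D'}\lesssim|w_1g|_2\,|w_2h|_D+|\mu^{1/20}g|_D\,|\mu^{1/20}h|_2 .
\]
\end{thm}

Fix a smooth radial $\Phi$ with $0\le\Phi\le|u|^\gamma$ and $\Phi=|u|^\gamma$ for $|u|\ge1$. Take $\varphi=wf$ in \eqref{weak} and split $|u|^\gamma=\Phi+(|u|^\gamma-\Phi)$. We use the first form in \eqref{weak} for $\Phi$, and the second for the remainder.

\subsection{The regular region}
\begin{lem}\label{rot}
For every $v_*$,
\[
\Big|\int h\,\E(f'-f)\,dv\Big|\lesssim\jp{v_*}^2K_\tau(h)K_\tau(f),\qquad\int\E|f'-f|^2dv\lesssim\jp{v_*}^2K_\tau(f)^2 .
\]
\end{lem}
\begin{proof}
By Lemma \ref{K}(b) we may take $v_*=0$. Let $U_rf=r^{3/2}f(r\,\cdot)$. This operator is unitary and commutes with $v\times\nabla$. Then $\E f'=c^{-3/2}Vf$, where $V=U_c\mathsf A$ is a contraction on $L^2$. By \eqref{leg1}, $0\le1-P_j(c)\le j(j+1)\tau^2$. Also $r\partial_rU_r=U_r(v\cdot\nabla+\frac32)$ and $1-c\le\tau^2$. Hence
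\begin{align*}
|\langle U_c(I-\mathsf A)f,h\rangle|&\le\tau^2|v\times\nabla f|_2|v\times\nabla h|_2,\\
|\langle(I-U_c)f,h\rangle|&\lesssim\tau^2\big(|\nabla f|_2|vh|_2+|f|_2|h|_2\big),
\end{align*}
and so $|\langle(I-V)f,h\rangle|\lesssim\tau^2|f|_X|h|_X$. Since $V$ is a contraction,
\[
|(I-V)f|_2^2\le2\Re\langle(I-V)f,f\rangle\lesssim\tau^2|f|_X^2,
\]
and the same holds for $V^*$. Applying \eqref{I} in each variable, we get $|\langle(I-V)f,h\rangle|\lesssim K_\tau(f)K_\tau(h)$. As $c^{-3/2}-1=O(\tau^2)$, the first bound follows. It implies the second, because by \eqref{cov}
\[
\int\E|f'-f|^2dv=(c^{-3}-1)|f|_2^2-2\Re\int\bar f\,\E(f'-f)\,dv .\qedhere
\]
\end{proof}

\begin{prop}\label{far}
Let $G=w_1g$, $H=W_{\gamma/2}w_2h$ and $F=W_{\gamma/2}f$. Then
\[
\Big|\int_\tau\Phi\,g_*h\,[\rho_*wf]\Big|\lesssim|G|_2K_\tau(H)K_\tau(F).
\]
\end{prop}
\begin{proof}
We put all the weights into one coefficient,
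\[
a(y)=a(v,v_*,y)=\Phi(u)\,\rho(v_*-y)\,\frac{(wW_{-\gamma/2})(v+y)}{w_1(v_*)\,(w_2W_{\gamma/2})(v)} .
\]
With $a'=a(v'-v)$ and $a_0=a(0)$, the integral equals
\begin{equation}\label{three}
\int_\tau G_*H\,a_0(F'-F)+\int_\tau G_*H\,(a'-a_0)(F'-F)+\int_\tau G_*HF\,(a'-a_0).
\end{equation}

\emph{Step 1: Bounds for $a$.} Let $a^\sharp$ be defined like $a$, with $\Phi$ replaced by $\jp u^\gamma$ and $\rho$ by $e^{-|\cdot|^2/5}$. Then $|\nabla_y^ia|\lesssim a^\sharp$ for $i\le2$, and $|\nabla_va_0|\lesssim a^\sharp(0)$. We have $\jp v,\jp{v'}\lesssim\jp u\jp{v_*'}$. With admissibility, this gives $a^\sharp(v'-v)\lesssim\mu^{1/3}(v_*')$. The case $\theta=0$ gives $a^\sharp(0)\lesssim\mu^{1/3}(v_*)$, and hence $a^\sharp(y)\lesssim\mu^{1/4}(v_*)$ for $|y|\le1$.

When $\tau|u|\le1$ we use Taylor's formula and \eqref{geo}; otherwise we bound $a'$ and $a_0$ separately. Since $\jp u\lesssim\jp v\min\{\jp{v_*},\jp{v_*'}\}$, in both cases
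\[
|a'-a_0|\lesssim\omega\eta,\qquad|\E(a'-a_0)|\lesssim\omega^2\,\E\eta,
\]
where $\omega=\min\{1,\tau\jp v\}$ and $\eta=\mu^{1/8}(v_*)+\mu^{1/8}(v_*')$.

\emph{Step 2: The three terms.} By Lemmas \ref{rot} and \ref{K}(b), the first term in \eqref{three} is
\[
\lesssim K_\tau(H)K_\tau(F)\int|G_*|\,\mu_*^{1/3}\jp{v_*}^2dv_* .
\]
By the Cauchy--Schwarz inequality, symmetry and Lemma \ref{rot}, the second is
\[
\lesssim|G|_2|\omega H|_2\Big(\int_\tau\mu_*^{1/4}|F'-F|^2\Big)^{1/2}\lesssim|G|_2|\omega H|_2K_\tau(F).
\]
By \eqref{cov}, $\int\E\eta^2dv_*\lesssim1$, so the third is $\lesssim|G|_2|\omega H|_2|\omega F|_2$. We conclude with Lemma \ref{K}(a).
\end{proof}

\subsection{The singular region}
\begin{prop}\label{near}
Write $\tilde g=\mu^{1/10}g$, and similarly $\tilde h,\tilde f$. For $0<r\le1$,
\[
\int_\tau\mathrm 1_{|u|\le r}\big|[g_*h]\,[\rho_*wf]\big|\lesssim r^{3/2}\big(|\tilde g|_2K_{r\tau}(\tilde h)+K_{r\tau}(\tilde g)|\tilde h|_2\big)K_{r\tau}(\tilde f).
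\]
\end{prop}
\begin{proof}
Since $[\mu\mu_*]=0$, we have $[g_*h][\rho_*wf]=[\tilde g_*\tilde h][\Psi\tilde f]$ with $\Psi=\rho_*w\,\mu_*^{-1/10}\mu^{-1/5}$. The function $\Psi$ is bounded and Lipschitz on $\{|u|\le1\}$. So $|[\Psi\tilde f]|\lesssim|\tilde f'-\tilde f|+r\tau|\tilde f|$ for $|u|\le r$. For fixed $u$ and $\sigma$, the vector $v'-v$ is constant and has length at most $r\tau$. Integrating first in $v$ and using Lemma \ref{K}(c), we get
\[
\int_\tau\mathrm 1_{|u|\le r}|[\Psi\tilde f]|^2\lesssim r^3K_{r\tau}(\tilde f)^2 .
\]

Next, for fixed $v_*$,
\[
\int\mathrm 1_{|u|\le r}\,\E|\tilde h'-\tilde h|^2dv\lesssim K_{r\tau}(\tilde h)^2 .
\]
Indeed, the left side is $\lesssim|\tilde h|_2^2$ by \eqref{cov}. It is also $\lesssim r^2\tau^2|\nabla\tilde h|_2^2$: integrate $\nabla\tilde h$ along the arc from $v$ to $v'$ on the collision sphere, which has length $|u|\theta/2$, and apply \eqref{cov} at each intermediate angle. So \eqref{I} applies. Writing $[\tilde g_*\tilde h]=\tilde g_*(\tilde h'-\tilde h)+\tilde h'(\tilde g_*'-\tilde g_*)$ and using both symmetries, we obtain
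\[
\int_\tau\mathrm 1_{|u|\le r}|[\tilde g_*\tilde h]|^2\lesssim|\tilde g|_2^2K_{r\tau}(\tilde h)^2+|\tilde h|_2^2K_{r\tau}(\tilde g)^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Integrate both propositions against $\nu$. The regular region contributes $|w_1g|_2|w_2h|_D|f|_D$. For the singular region we use
\[
0\le|u|^\gamma-\Phi\lesssim\sum_{r=1,\frac12,\frac14,\dots}r^\gamma\mathrm 1_{|u|\le r},\qquad\int K_{r\tau}(\cdot)^2d\nu\le r^{2s}\int K_\tau(\cdot)^2d\nu .
\]
The second inequality follows from the substitution $\tau\to\tau/r$. The series $\sum_rr^{\gamma+3/2+2s}$ converges by \eqref{range}. Lemma \ref{K}(b) lets us replace the Gaussian factors by those in the statement.
\end{proof}

\subsection{Weighted estimates}
\begin{col}\label{cor}
For an admissible triple,
\begin{equation}\label{sym}
|w\Gamma_\rho(g,h)|_{D'}\lesssim|w_1g|_2|w_2h|_D+|w_1g|_D|w_2h|_2 .
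\end{equation}
For a profile $\psi$, any weights $w,w_1$ and any $l\in\R$,
\begin{equation}\label{lin}
|w\Gamma_\rho(g,\psi)|_{D'}\lesssim|w_1g|_D,\qquad|W_l\Gamma_\rho(\psi,h)|_{D'}\lesssim|W_lh|_D .
\end{equation}
In particular $\cL:D\to D'$ is bounded.
\end{col}
\begin{proof}
Dividing $\mu^{1/20}$ by a weight gives a function in $W^{1,\infty}$, so \eqref{sym} follows from Theorem \ref{tri}. For \eqref{lin}, use the triples $(w,W_{\gamma/2}w_1,e^{r\jp v})$ and $(W_l,1,W_l)$, together with \eqref{D}.
\end{proof}

\begin{lem}\label{wcoer}
For a weight $w$ with $l,q\ge0$, we have $\Re\langle\cL f,w^2f\rangle\ge C^{-1}|wf|_D^2-C|f|_D^2$.
\end{lem}
\begin{proof}
By \eqref{gap}, $\langle\cL(wf),wf\rangle\ge C^{-1}|wf|_D^2-C|f|_D^2$. We compare this with $\langle\cL f,w^2f\rangle$. By \eqref{lin}, the terms $\langle w\Gamma(f,M),wf\rangle$ and $\langle\Gamma(wf,M),wf\rangle$ are both $O(|f|_D|wf|_D)$. The real part of the remaining difference is, after symmetrization,
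\begin{equation}\label{comm}
-\frac12\int\!d\nu\int_\tau|u|^\gamma M_*M_*'\,\Re(f'\bar f)\,(w'-w)^2 .
\end{equation}
Conservation of energy and $|u|\le\jp v\jp{v_*}$ give
\[
|\jp{v'}-\jp v|=\frac{\big||v_*|^2-|v_*'|^2\big|}{\jp v+\jp{v'}}\le\min\{1,\tau\jp{v_*}\}\,(|v_*|+|v_*'|).
\]
Since $\log w$ is a Lipschitz function of $\jp v$, it follows that $M_*M_*'(w'-w)^2\lesssim\tau^2w^2\mu_*^{1/4}$. Now use $2|ff'|\le|f|^2+|f'|^2$, symmetry, and $\int|u|^\gamma\mu_*^{1/4}dv_*\lesssim\jp v^\gamma$. This bounds \eqref{comm} by $C|wf|^2_{L^2_{\gamma/2}}$. By \eqref{D}, that is at most $\eta|wf|_D^2+C_\eta|f|_D^2$ for every $\eta>0$.
\end{proof}

\subsection{The Landau operator}\label{s:landau}
Let $\Omega=\frac12u\times(\nabla_v-\nabla_{v_*})$. Then $\Delta_\sigma=\Omega\cdot\Omega$ is the Laplace--Beltrami operator on each collision sphere; see \cite{GuS} for this point of view. Put $\Gamma_\rho^0(g,h)=4\pi\int|u|^\gamma\rho_*\Delta_\sigma(g_*h)\,dv_*$. Integration by parts in $v_*$ shows that $Q^0(G,H)=4\pi\int|u|^\gamma\Delta_\sigma(G_*H)\,dv_*$. As $\Omega(MM_*)=0$, we get $\Gamma^0_M=\Gamma^0$.

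\begin{lem}\label{diff}
$|\langle(\Gamma^\epsilon_\rho-\Gamma^0_\rho)(g,h),f\rangle|\lesssim\epsilon\,|g|_{H^3_3}|h|_{H^3_3}|f|_{L^2_{\gamma/2}}$.
\end{lem}
\begin{proof}
On a collision sphere, the operator $Z\mapsto\int\E[Z]\,d\nu-4\pi\Delta_\sigma Z$ multiplies harmonics of degree $j$ by
\[
\int\big(P_j(1-2\tau^2)-1+j(j+1)\tau^2\big)\,d\nu .
\]
By \eqref{leg1}, the integrand lies between $0$ and $\min\{x,x^2\}\le x^{3/2}$, where $x=j(j+1)\tau^2$. So the multiplier is at most $4\pi\epsilon\,(j(j+1))^{3/2}$. The Cauchy--Schwarz inequality now bounds the left side in the lemma by
\[
C\epsilon\,|f|_{L^2_{\gamma/2}}\Big(\iint|u|^\gamma|\Omega\Delta_\sigma(g_*h)|^2dvdv_*\Big)^{1/2}.
\]
We have $|\Omega\Delta_\sigma Z|\lesssim\sum_{i=1}^3|u|^i|\nabla^iZ|$. The factor $|u|^{\gamma+2i}$ is $\lesssim\jp v^6\jp{v_*}^6$, except when $i=1$ and $|u|\le1$. There it is at most $|u|^{-2}$, and Hardy's inequality in $v$ applies.
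\end{proof}

Letting $\epsilon\to0$ for functions in $\cT$, we see that \eqref{gap}, Theorem \ref{tri}, Corollary \ref{cor} and Lemma \ref{wcoer} also hold for $\epsilon=0$. From now on this value is included.

\section{Well-posedness, regularity and the asymptotic formula}\label{s:wp}
We write $\cY=\cY^\epsilon_T$, $\cS=\cS^\epsilon_T=L^1_kL^2_TD'$ and $Y=L^\infty_TL^2\cap L^2_TD$.

\subsection{The linear problem}
Put $\mathcal A_k=i\,v\cdot k+\cL+\mathrm 1_{k=0}\PP$.

\begin{lem}\label{hypo}
There are self-adjoint operators $\mathcal K_k$ of finite rank, with range in $\cT$, such that $|\langle\mathcal K_kf,f\rangle|\le\frac12|f|_2^2$ and
\[
\Re\langle\mathcal A_kf,(I+\mathcal K_k)f\rangle\gtrsim|f|_D^2 .
\]
Their kernels are polynomials times $M\otimes M$, with degrees and coefficients bounded uniformly in $k$.
\end{lem}
\begin{proof}
By \eqref{gap} we can take $\mathcal K_0=0$. For $k\ne0$, let $\xi=v\cdot k/|k|$ and let $\PP_0$ be the projection onto $M$. Put
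\[
J=(I-\PP)\xi\PP+\eta\,\xi\PP_0,\qquad\mathfrak q(f)=\Re\langle\xi f,(J-J^*)f\rangle .
\]
For $f\in\ker$,
\[
\mathfrak q(f)=|(I-\PP)\xi f|_2^2+\eta\big(\Re\langle\xi f,\xi\PP_0f\rangle-|\PP_0\xi f|_2^2\big).
\]
The first term vanishes only on multiples of $M$, and there the bracket equals $|f|_2^2$. So $\mathfrak q$ is positive definite on $\ker$ for some small $\eta>0$. By rotation invariance, this holds uniformly in $k$. Since $\mathfrak q$ is a bounded form on $D$, it follows that $\mathfrak q(f)\ge C^{-1}|f|_D^2-C|f-\PP f|_D^2$.

Take $\mathcal K_k=i\eta'|k|^{-1}(J-J^*)$. The transport term contributes $\eta'\mathfrak q(f)$, and $|\langle\cL f,\mathcal K_kf\rangle|\lesssim\eta'|f-\PP f|_D|f|_D$. We conclude from \eqref{gap} by taking $\eta'$ small.
\end{proof}

\begin{prop}\label{linear}
For $f_0\in L^2$ and $S\in L^2_TD'$, the problem $\partial_tf+\mathcal A_kf=S$, $f(0)=f_0$, has a unique solution in $Y$. It is continuous in $L^2$. If $w=W_l$ with $l\in\R$, or $w=e^{q\jp v}$ with $q\ge0$, then
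\begin{equation}\label{linest}
\|wf\|_Y\lesssim|wf_0|_2+\|wS\|_{L^2_TD'}
\end{equation}
whenever the right side is finite.
\end{prop}
\begin{proof}
\emph{Step 1: Uniqueness.} If $f\in Y$ and $\partial_tf+iv\cdot kf=R\in L^2_TD'$, then
\begin{equation}\label{energy}
|f(t)|_2^2=|f(0)|_2^2+2\Re\int_0^t\langle R,f\rangle .
\end{equation}
For $\chi(v/r)f$ with $\chi\in C_c^\infty$, this is the usual energy identity for the pair $D\cap L^2\subset L^2$ \cite{LM}. We then let $r\to\infty$. Uniqueness follows from $\cL\ge0$. Also $f$ is weakly continuous with continuous norm, hence continuous.

\emph{Step 2: Existence, and the case $w\ge1$.} Let $\mathcal G=w^2+a(I+\mathcal K_k)$, with $a$ a large constant. By Lemmas \ref{wcoer} and \ref{hypo}, for $f\in\cT$,
\[
\langle\mathcal Gf,f\rangle\sim|wf|_2^2,\qquad\Re\langle\mathcal A_kf,\mathcal Gf\rangle\gtrsim|wf|_D^2,\qquad|\langle S,\mathcal Gf\rangle|\lesssim|wS|_{D'}|wf|_D .
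\]
The operator $\mathcal G$ is a bijection of $\cT$, being positive definite and a finite-rank perturbation of $w^2+a$. Choose increasing finite-dimensional spaces $V_N$ with union dense in $C_c^\infty$. Take Galerkin approximations $f_N(t)\in\mathcal G^{-1}V_N$, tested against $V_N$. Testing with $\mathcal Gf_N$ gives \eqref{linest} for $f_N$, and a weak limit is the solution.

\emph{Step 3: The case $w=W_{-l}$, $l>0$.} Let $g$ solve $-\partial_tg+\mathcal A_{-k}g=R$ backward from time $t\le T$, with $g(t)$ and $R$ smooth and compactly supported. The polarized form of \eqref{energy} gives
\[
\langle f(t),g(t)\rangle+\int_0^t\langle f,R\rangle=\langle f_0,g(0)\rangle+\int_0^t\langle S,g\rangle .
\]
Apply Step 2 to $g$ with the weight $W_l$. Then \eqref{linest} follows by duality.
\end{proof}

\subsection{Global well-posedness}\label{s:gwp}
Let $\bar\PP f$ be the average of $\PP f$ in $x$. Since $\PP\cL=0$ and $\PP\Gamma(f,f)=0$, adding $\bar\PP f$ to the left side of \eqref{eq} does not change the solutions: for both equations, $\bar\PP f$ stays zero. Summing \eqref{linest} over $k$, we find that $\partial_tf+v\cdot\nabla_xf+\cL f+\bar\PP f=S$ implies
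\begin{equation}\label{L}
\|wf\|_\cY\lesssim\|wf_0\|_{L^1_kL^2}+\|wS\|_\cS .
\end{equation}
Products become convolutions in $k$. So \eqref{sym} and Minkowski's inequality give, for admissible triples,
\begin{equation}\label{N}
\|w\Gamma_\rho(g,h)\|_\cS\lesssim\|w_1g\|_\cY\|w_2h\|_\cY .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
\emph{Step 1: Existence and uniqueness.} By \eqref{L} and \eqref{N} with trivial weights, the Picard map is a contraction on a small ball of $\cY_T$, uniformly in $T$. This gives a real solution with the stated bound. For any solution, $y(T)=\|f\|_{\cY_T}$ is continuous in $T$, equals $\|f_0\|_{L^1_kL^2}$ at $T=0$, and satisfies $y\le C\delta_0+Cy^2$. So every solution stays in the ball, and uniqueness follows.

\emph{Step 2: Positivity.} The function $h=M+f=h_+-h_-$ solves $\partial_th+v\cdot\nabla_xh=\Gamma(h,h)$, and $0\le h_-\le|f|$. We have
\[
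\frac12\frac d{dt}\int|h_-|_2^2\,dx=-\int\langle\Gamma(h,h),h_-\rangle\,dx .
\]
To justify this, mollify in $(t,x)$ and test with $\chi(v/r)$ times the negative part. Then remove the cutoff and the mollifier, using the continuity of $h\mapsto h_-$ on $D$.

Next, $\langle\Gamma(h_+,h_+),h_-\rangle\ge0$. Indeed, $h_\pm$ are limits in $D\cap L^2$ of nonnegative $C_c^\infty$ functions with disjoint supports. For such functions the loss term in \eqref{weak} vanishes, and the case $\epsilon=0$ follows by Lemma \ref{diff}.

Put $g=h_+-M$, so that $|g|\le|f|$ and $|g|_D\lesssim1+|f|_D$. Since
\[
\Gamma(h_+,h_+)-\Gamma(h,h)=-\cL h_-+\Gamma(f,h_-)+\Gamma(h_-,g),
\]
the bounds \eqref{gap} and \eqref{sym} give
\[
-\langle\Gamma(h,h),h_-\rangle\le-(C^{-1}-C\delta_0)|h_-|_D^2+C(1+|f|_D)|h_-|_2|h_-|_D\le C'(1+|f|_D^2)|h_-|_2^2 .
\]
Finally, $\sup_x|f(t,x)|_D\le\sum_k|\hat f(t,k)|_D\in L^2_t$. So Gronwall's lemma gives $h_-=0$ if $h_-(0)=0$.
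\end{proof}

\subsection{Propagation of regularity}\label{s:reg}
\begin{proof}[Proof of Theorem \ref{T2}(2)]
For $m\ge0$ and $l\in\R$, put
\[
N(m,n,l)=\sum_{|\beta|\le n}\|\jp{\nabla_x}^mW_l\partial_\beta f\|_\cY,\qquad I(m,n,l)=\|f_0\|_{m,n,l}+\|f_0\|_{0,n,0},
\]
and $N(m,-1,l)=0$. The quantity $I$ is nondecreasing in each argument, and $I(m+1,n-1,l-\varkappa)\le I(m,n,l)$. For $l\ge0$ it is at most $2\|f_0\|_{m,n,l}$. So it suffices to prove $N\lesssim\Pi_n(I)$ when $\|f_0\|_{L^1_kL^2}$ is small.

\emph{Step 1: A recursive inequality.} By translation invariance,
\[
\partial_{v_i}\Gamma_\rho(g,h)=\Gamma_{\partial_i\rho}(g,h)+\Gamma_\rho(\partial_ig,h)+\Gamma_\rho(g,\partial_ih).
\]
The function $\partial_\beta f$ solves the linear equation with source
\[
-\sum_i\beta_i\partial_{x_i}\partial_{\beta-e_i}f+(\cL\partial_\beta-\partial_\beta\cL)f+\bar\PP\partial_\beta f+\partial_\beta\Gamma(f,f).
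\]
For the first term, \eqref{D} gives $|W_lg|_{D'}\lesssim|W_{l-\varkappa}g|_D$. For the second we use \eqref{lin}. The third vanishes if $\beta=0$, and otherwise we integrate by parts in $v$. For the last we use $\jp k^m\lesssim\jp{k-k'}^m+\jp{k'}^m$ and \eqref{N}, with the triples $(W_l,1,W_l)$ and $(W_l,W_{l^-},W_{l^+})$. Here $l^-=\min\{l,0\}$ and $l^+=\max\{l,0\}$. Thus \eqref{L} yields
\begin{align}\label{rec}
N(m,n,l)\lesssim{}&I(m,n,l)+N(m+1,n-1,l-\varkappa)+N(m,n-1,l)\\
&+\sum_{i=0}^n\big(N(0,i,0)\,N(m,n-i,l)+N(m,i,l^-)\,N(0,n-i,l^+)\big).\notag
\end{align}

\emph{Step 2: Induction.} We argue by induction on $n$. For each $n$ we treat the indices in the order $(0,n,0)$, $(m,n,0)$, $(0,n,l)$, $(m,n,l)$. The index $(0,0,0)$ is part (1). In every product in \eqref{rec}, the two indices add up to $(m,n,l)$. If one factor is $N(m,n,l)$, the other is the small number $N(0,0,0)$, and the product is absorbed. All remaining factors have been estimated earlier, and their values of $I$ are $\lesssim I(m,n,l)$. This gives the claim, with a polynomial that depends only on $n$.

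\emph{Step 3: Finiteness.} The absorbed quantity must be known to be finite. We therefore run Steps 1 and 2 on the Picard iterates starting from $0$. For each iterate, \eqref{rec} holds with the products evaluated on the previous iterate. The bounds are thus uniform and pass to the limit. At the index $(0,n,0)$, the last velocity derivative is first taken as a difference quotient. It obeys the same Leibniz rule with translated arguments, which are harmless by Lemma \ref{K}(b). Once $\partial_\beta f\in\cY$ is known, Proposition \ref{linear} applies directly at the other indices.
\end{proof}

\subsection{The asymptotic formula}\label{s:asy}
\begin{proof}[Proof of Theorem \ref{T2}(3)]
By part (2) and \eqref{D}, both $f^\epsilon$ and $f^0$ have norm $\lesssim N_0$ in $L^1_kL^\infty_TH^3_3\cap L^1_kL^2_TH^3_3$. So $g=f^\epsilon-f^0$ belongs to $\cY^0_T$. It satisfies $g(0)=0$, $\bar\PP g=0$ and
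\begin{gather*}
\partial_tg+v\cdot\nabla_xg+\cL^0g=\Gamma^\epsilon(f^\epsilon,g)+\Gamma^\epsilon(g,f^0)+R,\\
R=(\Gamma^\epsilon-\Gamma^0)(f^0,f^0)-(\cL^\epsilon-\cL^0)f^\epsilon .
\end{gather*}
Lemma \ref{diff} gives $\|R\|_{\cS^0_T}\lesssim\epsilon N_0(1+N_0)$. Apply \eqref{L} to the Landau operator and \eqref{N} to $\Gamma^\epsilon$. Since $|\cdot|_{D_\epsilon}\le|\cdot|_{D_0}$, we get
\[
\|g\|_{\cY^0_T}\lesssim\big(\|f^\epsilon\|_{\cY_T^\epsilon}+\|f^0\|_{\cY^0_T}\big)\|g\|_{\cY_T^0}+\epsilon N_0(1+N_0).
\]
The first term on the right is absorbed, by part (1).
\end{proof}

\section{Exponential moments and the decay transition}\label{s:decay}
Let $w=e^{q\jp v}$. The triple $(w,w,w)$ is admissible, so the contraction argument of Section \ref{s:gwp} also works in the norm $\|w\,\cdot\|_\cY$. By uniqueness, for $\delta_1$ small,
\begin{equation}\label{moment}
\|wf^\epsilon\|_\cY\lesssim\|wf_0\|_{L^1_kL^2}.
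\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Define
\[
A(t)=\min\{t,\ T_\epsilon^{1-\kappa}t^\kappa\},\qquad\mathfrak n(r)=\min\{1,(T_\epsilon/r)^{|\varkappa|}\}.
\]
Since $T_\epsilon^{|\varkappa|}=\epsilon^{2s-2}$ and $1-\kappa=\kappa|\varkappa|$, the rate to be proved is $e^{-\lambda A(t)}$. Moreover $0\le A'\le\mathfrak n(A)\le1$ almost everywhere. Write $\mathfrak n=\mathfrak n(\jp v)$. As $\gamma\ge-2$, \eqref{D} gives $|\mathfrak n^{1/2}g|_2\lesssim|g|_D$. By duality, $|g|_{D'}\lesssim|\mathfrak n^{-1/2}g|_2$.

If $\jp v\le A(t)$, then $A'(t)\le\mathfrak n$. Otherwise $e^{\lambda A(t)}\le e^{\lambda\jp v}$. Since $T_\epsilon\ge1$, we also have $\mathfrak n^{-1}\le\jp v^{|\varkappa|}$. Using $q>\lambda$, we obtain in both cases
\begin{equation}\label{point}
\mathfrak n^{-1/2}A'e^{\lambda A}\le\mathfrak n^{1/2}e^{\lambda A}+C_{q,\lambda}W_{\gamma/2}\,w .
\end{equation}
The function $h=e^{\lambda A}f^\epsilon$ solves the linear equation with source $\Gamma(f^\epsilon,h)+\lambda A'h$. By \eqref{point}, $|A'h|_{D'}\lesssim|h|_D+C_{q,\lambda}|wf^\epsilon|_D$. So \eqref{L} and \eqref{N}, with trivial weights, give for every finite $T$
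\[
\|h\|_\cY\le C\|f_0\|_{L^1_kL^2}+C\big(\|f^\epsilon\|_\cY+\lambda\big)\|h\|_\cY+C'_{q,\lambda}\|wf^\epsilon\|_\cY .
\]
Here $C$ depends only on $\gamma$ and $s$. Take $\lambda_*=1/(4C)$, and take $\delta_1$ so small that $C\|f^\epsilon\|_\cY\le1/4$. Then \eqref{moment} gives $\|h\|_\cY\lesssim\|wf_0\|_{L^1_kL^2}$, uniformly in $T$ and $\epsilon$. This is the assertion.
\end{proof}

\section{Appendix}

\subsection{Legendre polynomials}
We use two classical facts \cite[Chapters IV and VII]{Sze}. First, $|P_j^{(i)}|\le P_j^{(i)}(1)$ on $[-1,1]$, with $P_j(1)=1$, $P_j'(1)=j(j+1)/2$ and $P_j''(1)\le j^2(j+1)^2/8$. Second, Bernstein's inequality states that $|P_j(\cos\alpha)|\le(2/(\pi j\sin\alpha))^{1/2}$ for $0<\alpha<\pi$ and $j\ge1$.

The first fact and Taylor's formula give, for $z\in[-1,1]$,
\begin{equation}\label{leg1}
\max\{0,\ x-x^2/4\}\le1-P_j(z)\le x,\qquad x=\tfrac12j(j+1)(1-z).
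\end{equation}
Take $z=c$ and note that $\tau^2/2\le1-c\le\tau^2$. If $j\tau\le1$, then $x\le1$ and $1-P_j(c)\ge3x/4$. If $j\tau\ge1$, then $|P_j(c)|\le\sqrt{2/\pi}$. Hence
\begin{equation}\label{leg2}
1-P_j(c)\gtrsim\min\{1,j(j+1)\tau^2\}.
\end{equation}

\subsection{Proof of Lemma \ref{K}(a)}
The lower bound for $K_\tau$ follows from \eqref{I}, since $|\jp Af|_2\lesssim|f|_X$.

For the upper bound, call the three operators in \eqref{theirnorm} $A_1,A_2,A_3$, in that order, and let $\Sigma$ be the sum in Lemma \ref{K}(a). Take a smooth $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_i=\chi(\tau A_i)$ and $h=\chi_1\chi_2\chi_3f$. Then $|f-\chi_if|_2+\tau|A_i\chi_if|_2\lesssim\Sigma$ for each $i$. Since the $\chi_i$ are contractions, $|f-h|_2+|f-\chi_2\chi_3f|_2\lesssim\Sigma$. The operator $A_3$ commutes with $A_1$ and $A_2$. Therefore
\begin{gather*}
\tau|vh|_2\le\tau|A_1\chi_1f|_2+2|f-\chi_2\chi_3f|_2,\qquad\tau|\nabla h|_2\le\tau|A_2\chi_2f|_2+C\tau^2|f|_2,\\
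\tau|v\times\nabla h|_2\le\tau|A_3\chi_3f|_2 .
\end{gather*}
So $K_\tau(f)\le|f-h|_2+\tau|h|_X\lesssim\Sigma$.\qed

\end{document}
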